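\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\let\pa=\partial \let\eps=\varepsilon \let\na=\nabla
\let\f=\frac \let\ls=\lesssim
\def\R{\mathbb R}\def\cA{\mathcal A}\def\cP{\mathcal P}
\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\tL{\widetilde L}
\def\bT{\bar\Theta}\def\bv{\bar v}\def\bV{\bar V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{A short proof of the Oberbeck--Boussinesq approximation in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Danchin and He on the
Oberbeck--Boussinesq limit for viscous perfect gases in $\R^3$, with and
without heat conduction. In the conducting case, the total energy replaces the
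temperature. Existence and uniqueness then follow from one contraction, and
the convergence of the slow modes from one bilinear estimate at low
frequencies. This also extends the rate of convergence from exponents below
$1/4$ to all exponents below $1/2$. Three points of the original statements are
false as printed; we correct them and give counterexamples.
\end{abstract}
\maketitle

\section{Introduction}

The Oberbeck--Boussinesq system describes a weakly stratified gas as an
incompressible fluid driven by buoyancy. Danchin and He \cite{DH} derived it
from the compressible equations for small ill-prepared data of critical
regularity, with an explicit rate. Our purpose is to give a simpler proof of
their three theorems.

\subsection{Formal derivation}
Let the Mach number be $\eps$ and the Froude number $\sqrt\eps$. A perfect gas
with density $\rho=1+\eps a$, velocity $u$ and temperature $1+\eps\theta$,
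placed in a potential $V$, obeys
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_ta+\f{\dv u}\eps+\dv(au)=0,\\
&\pa_tu+u\cdot\na u-\f{\cA u}\rho+\f{\na(a+\theta+\eps a\theta)}{\eps\rho}=\f{\na V}\eps,\\
&\pa_t\theta+\f{\dv u}\eps+\dv(\theta u)-\f{\kappa\Delta\theta}\rho=\f{\eps\Phi}\rho.
\end{aligned}\right.
\end{equation}
Here $\tau=2\mu Du+\lambda\dv u\Id$, with $Du$ the symmetric part of $\na u$,
$\cA u=\dv\tau$ and $\Phi=\tau:\na u$. We assume $\mu>0$ and
$\nu:=\lambda+2\mu>0$. The data, the potential and the solution depend on
$\eps$, although the notation does not show it. Limit objects carry a bar.

Let $\cP$ and $\cQ$ be the projectors onto solenoidal fields and gradients.
For $\kappa>0$, set
$$b=a-V,\qquad q=\tfrac12(\theta+b),\qquad\Theta=\tfrac12(\theta-b).$$
(The functions $q,\Theta$ of \cite{DH} are $\sqrt2$ times ours.) The pair
$(q,\cQ u)$ is carried away by fast acoustic waves, so $b\simeq-\Theta$. The
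force in the momentum balance has solenoidal part
$\cP(\rho\na V)/\eps=\cP(b\na V)$. The expected limit of $(\Theta,\cP u)$ thus
solves
\begin{equation}\label{B}
\left\{\begin{aligned}
&\pa_t\bT+\bv\cdot\na\bT-\tfrac\kappa2\Delta\bT=\tfrac12(\pa_t+\bv\cdot\na)\bV,\\
&\pa_t\bv+\cP(\bv\cdot\na\bv)-\mu\Delta\bv=-\cP(\bT\na\bV),\qquad\dv\bv=0.
\end{aligned}\right.
\end{equation}

For $\kappa=0$, the system of \cite{DH} is written in terms of the pressure
$1+\eps(\cR+V)$:
\begin{equation}\label{NS0}
\left\{\begin{aligned}
&\pa_ta+\f{\dv u}\eps+\dv(au)=0,\\
&\pa_tu+u\cdot\na u-\f{\cA u}\rho+\f{\na\cR}{\eps\rho}=\f{a\na V}\rho,\\
&\pa_t\cR+\f{\dv u}\eps+\dv((\cR+V)u)=\eps\Phi-\pa_tV.
\end{aligned}\right.
\end{equation}
The acoustic pair is now $(\cR,\cQ u)$. The slow scalar is $\Theta=a-\cR-V$,
which satisfies $\pa_t\Theta+\dv(\Theta u)=-\eps\Phi$. The limit system is
\begin{equation}\label{B0}
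\pa_t\bT+\bv\cdot\na\bT=0,\qquad
\pa_t\bv+\cP(\bv\cdot\na\bv)-\mu\Delta\bv=\cP(\bT\na\bV),\qquad\dv\bv=0.
\end{equation}

\subsection{Related works}
For weak solutions, the approximation is justified in \cite{FN,BFO}. The
critical theory of compressible flows starts with \cite{D00,D01}. Strichartz
estimates were applied to the low Mach number limit in \cite{DG} and, at
critical regularity, in \cite{D02}. Later developments include
\cite{DH16,Fu,LNW}.

The proof in \cite{DH} paralinearizes the system, refers to \cite{D01} for
existence and uniqueness, and estimates the error term by term in hybrid $L^p$
spaces. Its linear part can be shortened by the effective velocity method of
Haspot \cite{Ha}, which goes back to Hoff \cite{Ho} and is surveyed in
\cite{D18}. We use that method at high frequencies, and the Lyapunov
functional of \cite{D00,DH} at low frequencies. The interpolation in
Lemma~\ref{l:wave} is that of \cite{D02,DH}. The total energy was used as an
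unknown by Chikami and Danchin \cite{CD}, for the local theory in Lagrangian
coordinates. The momentum is used at low frequencies in \cite{GSY}, for
barotropic flows.

\subsection{Aim of the paper}
The simplification comes from three observations.
\begin{itemize}
\item With the total energy as an Eulerian unknown, the nonlinear estimates
survive the loss of one derivative at high frequencies. With the temperature,
that loss leads to the forbidden product
$\dot B^{1/2}_{2,1}\times\dot B^{-1/2}_{2,1}$. One list of products therefore
gives the uniform bounds, existence and uniqueness.
\item At frequencies above $1/(\eps\nu)$, the error estimate for $\kappa>0$
is already contained in the uniform bounds.
\item At the remaining frequencies, the conservation laws have the same form
as \eqref{B}. Their nonlinear terms differ from those of \eqref{B} by four
products, all covered by the same inequality.
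\end{itemize}
No result of \cite{DH} and no well-posedness theorem is used. The proofs rely
only on the textbook inequalities stated in the Appendix.

Section~\ref{s:res} contains the statements. Sections~\ref{s:k} and~\ref{s:0}
treat the cases $\kappa>0$ and $\kappa=0$.

\section{Results}\label{s:res}

Let $f_j=\dot\Delta_jf$ be the homogeneous dyadic blocks of $f=\sum_jf_j$, and
put
$$\|f\|_{B_p^{\sigma,\sigma'}}=\sum_{j\in\mathbb Z}2^{j\sigma}
\max(1,\eps\nu2^j)^{\sigma'-\sigma}\|f_j\|_{L^p}.$$
Thus $\sigma$ is the regularity at low frequencies and $\sigma'$ at high
frequencies. We write $B^\sigma_p=B_p^{\sigma,\sigma}=\dot B^\sigma_{p,1}$ and
omit $p$ when $p=2$. The space $B^{\sigma,\sigma'}$ is
$B^\sigma\cap B^{\sigma'}$ if $\sigma\le\sigma'$, and $B^\sigma+B^{\sigma'}$
otherwise. The hybrid space $\widetilde B^{s,\pm}_{p,\eps\nu}$ of \cite{DH} is
$B_p^{s\pm1,s}$.

Time norms are taken on $\R_+$, or on $[0,T]$ if there is an index $T$. In
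$\tL^r$, the time norm is taken before summing over $j$. For $z=(b,u,\theta)$
we define
\begin{gather*}
D^k=B^{\f12,\f32+k}\times B^{\f12,\f12+k}\times B^{\f12,-\f12+k},\\
\|z\|_{X^k}=\|z\|_{\tL^\infty D^k}+\nu\|(b,\theta)\|_{L^1B^{\f52,\f32+k}}
+\nu\|u\|_{L^1B^{\f52,\f52+k}}.
\end{gather*}
Elements of $X^k$ are required to be continuous in time with values in $D^k$.
This amounts to the continuity of each block in $L^2$. Bounds in $\tL^2$ follow
from these by the Cauchy--Schwarz inequality on each block.

We call $(p,s)$ \emph{admissible} if
$$2\le p\le\infty,\qquad \tfrac4p-\tfrac12\le s\le\tfrac3p,\qquad
(p,s)\ne(\infty,-\tfrac12),$$
and we set $\alpha=3/p-s$. The constants $\eta$ and $K$ depend only on
$\mu/\nu$ and $\kappa/\nu$. The constant $C$ may also depend on $(p,s)$.

\begin{thm}\label{t1}
Let $\kappa>0$ and $z_0=(b_0,u_0,\theta_0)$. Assume that
$$M_\eps:=\|z_0\|_{D^0}+\|V\|_{\tL^\infty B^{\f12,\f32}}
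+\nu^{\f12}\|\na V\|_{L^2B^{\f12,\f32}}+\|\pa_tV\|_{L^1B^{\f12,\f32}}\le\eta\nu.$$
Then \eqref{NS} has a unique global solution with these data such that
$(b,u,\theta)\in X^0$, and
\begin{equation}\label{e1}
\|(b,u,\theta)\|_{X^0}\le K\bigl(\|z_0\|_{D^0}+\|\pa_tV\|_{L^1B^{\f12,\f32}}
+\|\na V\|_{L^2B^{\f12}}^2\bigr).
\end{equation}
\end{thm}

\begin{thm}\label{t2}
Let $\kappa>0$ and $M:=\sup_\eps M_\eps\le\eta\nu$. Assume that
$(\Theta_0,\cP u_0,V)$ tends to $(\bT_0,\bv_0,\bV)$ in the sense of
distributions, with $\bT_0,\bv_0\in B^{1/2}$, $\na\bV\in L^2B^{1/2}$ and
$\pa_t\bV\in L^1B^{1/2}$. Then \eqref{B} has a unique solution in
$C(\R_+;B^{1/2})\cap\tL^\infty B^{1/2}\cap L^1B^{5/2}$, and
\begin{equation}\label{e2}
\|(\bT,\bv)\|_{\tL^\infty B^{\f12}}+\nu\|(\bT,\bv)\|_{L^1B^{\f52}}
\le K\bigl(\|(\bT_0,\bv_0)\|_{B^{\f12}}+\|\pa_t\bV\|_{L^1B^{\f12}}\bigr).
\end{equation}
Put $\delta\Theta=\Theta-\bT$, $\delta v=\cP u-\bv$ and $\delta V=V-\bV$. For
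all admissible $(p,s)$,
\begin{equation}\label{e3}
\nu^{\f12}\|q\|_{\tL^2B_p^{s,s-1}}+\nu^{\f12}\|\cQ u\|_{\tL^2B^s_p}\le CM(\eps\nu)^\alpha
\end{equation}
and
\begin{multline}\label{e4}
\|(\delta\Theta,\delta v)\|_{\tL^\infty B_p^{s-1,s-2}}
+\nu^{\f12}\|\delta\Theta\|_{\tL^2B_p^{s,s-1}}+\nu\|\delta v\|_{L^1B_p^{s+1,s}}\\
\le C\bigl(\|(\delta\Theta_0,\delta v_0)\|_{B_p^{s-1,s-2}}+\|\pa_t\delta V\|_*
+\nu^{-\f12}M\|\na\delta V\|_{L^2B_p^{s-1}}+M(\eps\nu)^\alpha\bigr).
\end{multline}
Here $\|F\|_*$ is the infimum of
$\|F_1\|_{L^1B_p^{s-1,s-2}}+\nu^{-1/2}\|F_2\|_{\tL^2B_p^{s-2,s-3}}$ over
$F=F_1+F_2$.
\end{thm}

\begin{thm}\label{t3}
Let $\kappa=0$. Assume that
\begin{gather*}
C_0:=\|(a_0,\cR_0)\|_{B^{\f12,\f72}}+\|u_0\|_{B^{\f12,\f52}}
+\|\pa_tV\|_{L^1B^{\f12,\f72}}\le\eta\nu,\\
\|V\|_{\tL^\infty B^{\f12,\f72}}+\nu\|V\|_{L^1B^{\f52,\f92}}\le\eta\nu.
\end{gather*}
Then \eqref{NS0} has a unique global solution, continuous in time, for which
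the left-hand side below is finite, and
\begin{equation}\label{e5}
\|(a,\cR)\|_{\tL^\infty B^{\f12,\f72}}+\|u\|_{\tL^\infty B^{\f12,\f52}}
+\nu\|\cR\|_{L^1B^{\f52,\f72}}+\nu\|u\|_{L^1B^{\f52,\f92}}\le KC_0.
\end{equation}
For $2\le p<\infty$ and admissible $(p,s)$, respectively,
\begin{equation}\label{e6}
\|(\cR,\cQ u)\|_{\tL^{\f{2p}{p-2}}B_p^{\f2p-\f12}}\le CC_0\eps^{\f12-\f1p},\qquad
\nu^{\f12}\|(\cR,\cQ u)\|_{\tL^2B^s_p}\le CC_0(\eps\nu)^\alpha.
\end{equation}
If moreover $(\Theta_0,\cP u_0,V)$ tends to $(\bT_0,\bv_0,\bV)$ in the sense of
distributions, then \eqref{B0} has a unique solution, continuous in $B^{1/2}$,
for which the left-hand side below is finite, and
\begin{equation}\label{e7}
\|(\bT,\bv)\|_{\tL^\infty B^{\f12}}+\mu\|\bv\|_{L^1B^{\f52}}\le K\|(\bT_0,\bv_0)\|_{B^{\f12}}.
\end{equation}
For admissible $(p,s)$ with $s>1/2$ and all $T>0$, with $C$ depending also on
$\nu$,
\begin{multline}\label{e8}
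\|(\delta\Theta,\delta v)\|_{\tL^\infty_TB_p^{s-2}}+\|\delta v\|_{L^1_TB^s_p}\\
\le C\bigl(\|(\delta\Theta_0,\delta v_0)\|_{B_p^{s-2}}
+\|\na\delta V\|_{L^1_TB_p^{s-1}}+T^{\f12}\eps^\alpha\bigr).
\end{multline}
\end{thm}

\begin{rmk}\label{r:corr}
These are Theorems 2.1--2.3 of \cite{DH} (arXiv version), with three
corrections. Section~\ref{s:cex} shows that each one is necessary.
\begin{enumerate}
\item The last term of \eqref{e1} is missing in \cite{DH}.
\item The last term of \eqref{e4} is printed there with $M^2$ in place of $M$.
\item The pair $(p,s)=(\infty,-1/2)$ is allowed there in \eqref{e3}, although
the proof assumes $p<\infty$.
\end{enumerate}
We also write out two details that appear in the proofs of \cite{DH} but not
in its statements: the tilde in $\|\cdot\|_*$, and the term $\delta V$ in
\eqref{e8}. The powers of $\nu$ in \eqref{e4} are those dictated by scaling.
\end{rmk}

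\begin{rmk}
Two conclusions are stronger than in \cite{DH}. There, \eqref{e4} requires
$s>1/2$, which forces $\alpha<1/4$; here every $\alpha<1/2$ occurs. Also,
\eqref{e8} controls $\delta v$ in single spaces rather than in sums of spaces,
and $C$ does not depend on $T$.
\end{rmk}

\section{Global existence and convergence when $\kappa>0$}\label{s:k}

Replace every unknown and every potential $f$ by $\eps f(\eps^2\nu t,\eps\nu x)$.
The four systems above keep their form, with $\eps=\nu=1$ and with
$\mu,\kappa$ divided by $\nu$. Up to fixed constants, the norms in
$L^rB_p^{\sigma,\sigma'}$ and $\tL^rB_p^{\sigma,\sigma'}$ are multiplied by
$$\nu^{\f1r-1}(\eps\nu)^{1-\f2r+\sigma-\f3p},$$
and a time derivative adds a factor $\eps^2\nu$. This accounts for all powers
of $\eps$ and $\nu$ in \eqref{e1}--\eqref{e7}. \emph{We therefore take
$\eps=\nu=1$ until Section~\ref{s:last}.}

We write $\Lambda=|D|$ and $d=\Lambda^{-1}\dv u$, so that
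$\cQ u=-\na\Lambda^{-1}d$. A superscript $\ell$ on a norm restricts the sum to
$j\le0$.

\subsection{The linearized system}
Given a vector field $v$, consider
\begin{equation}\label{L}
\left\{\begin{aligned}
&\pa_tb+v\cdot\na b+\dv u=f,\\
&\pa_tu-\cA u+\na(b+e)=g,\\
&\pa_te+\dv u-\kappa\Delta e=h.
\end{aligned}\right.
\end{equation}

\begin{prop}\label{p:lin}
Let $k\in\{-1,0,2\}$. There is $c>0$ with the following property. Assume that
$v$ has norm at most $c$ in $L^2B^{3/2}\cap L^1B^{5/2}$, and also in
$L^1B^{7/2}$ if $k=2$. Then, for $z_0\in D^k$ and $F=(f,g,h)\in L^1D^k$,
System \eqref{L} has a unique solution $z=(b,u,e)\in X^k$, and
$$\|z\|_{X^k_T}\ls\|z_0\|_{D^k}+\|F\|_{L^1_TD^k}\qquad(0<T\le\infty).$$
The same holds if $e$ and its equation are deleted.
\end{prop}

\begin{proof}
The field $\cP u$ solves a heat equation and is estimated by \eqref{heat}.
There remains
$$\pa_tb+\Lambda d=f-v\cdot\na b,\quad
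\pa_td-\Delta d-\Lambda(b+e)=\tilde g,\quad
\pa_te+\Lambda d-\kappa\Delta e=h,$$
where $\tilde g=\Lambda^{-1}\dv g$. In this proof $\|\cdot\|_r$ is the norm of
$L^r_TL^2$.

\emph{High frequencies.} The function $\beta=b-\Lambda^{-1}d$ satisfies
\begin{gather*}
(\pa_t+v\cdot\na+1)\beta_j=f_j-\Lambda^{-1}\tilde g_j-e_j-\Lambda^{-1}d_j+\mathcal C_j,\\
\mathcal C_j:=[v\cdot\na,\dot\Delta_j]b-v\cdot\na\Lambda^{-1}d_j.
\end{gather*}
For $j>0$, set
\begin{gather*}
\mathsf B_j=2^j(\|\beta_j\|_\infty+\|\beta_j\|_1),\quad
\mathsf D_j=\|d_j\|_\infty+4^j\|d_j\|_1,\quad
\mathsf E_j=2^{-j}\|e_j\|_\infty+2^j\|e_j\|_1,\\
\mathsf S_j=\|(2^jb_j,u_j,2^{-j}e_j)(0)\|_{L^2}
+\|(2^jf_j,g_j,2^{-j}h_j)\|_1+2^j\|\mathcal C_j\|_1.
\end{gather*}
Since $\dv v$ is small in $L^1L^\infty$, the $L^2$ estimates for $e_j$,
$\beta_j$ and $d_j$ give
$$\mathsf E_j\ls\mathsf S_j+4^{-j}\mathsf D_j,\quad
\mathsf B_j\ls\mathsf S_j+\mathsf E_j+4^{-j}\mathsf D_j,\quad
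\mathsf D_j\ls\mathsf S_j+\mathsf B_j+\mathsf E_j+4^{-j}\mathsf D_j.$$
Hence $\mathsf B_j+\mathsf D_j+\mathsf E_j\ls\mathsf S_j$ for $j$ above some
fixed $j_0$. Multiply by $2^{j(k+1/2)}$ and sum. By \eqref{com1}, or
\eqref{com2} if $k=2$, and by
$$\|v\cdot\na\Lambda^{-1}d_j\|_1\ls\|v\|_{L^2L^\infty}\|d_j\|_2,$$
the terms $\mathcal C_j$ contribute $O(c\|z\|_{X^k_T})$.

\emph{Low frequencies.} Consider the system with zero right-hand sides. Put
$\zeta=|\xi|$, $\gamma=\min(\f12,\kappa)$ and
$$\mathcal L=|\hat b|^2+|\hat e|^2+(1-\gamma)|\hat d|^2+\gamma|\zeta\hat b-\hat d|^2.$$
Then
$$\pa_t\mathcal L=-2\zeta^2\Bigl((1-\gamma)|\hat d|^2+\gamma|\hat b|^2
+\kappa|\hat e|^2+\gamma\operatorname{Re}\bigl(\hat b\,\overline{\hat e}\bigr)\Bigr).$$
For bounded $\zeta$, both $\mathcal L$ and the bracket are equivalent to
$|(\hat b,\hat d,\hat e)|^2$. So Duhamel's formula gives, for $j\le j_0$,
$$\|z_j\|_\infty+4^j\|z_j\|_1\ls\|z_j(0)\|_{L^2}+\|F_j\|_1+\|\dot\Delta_j(v\cdot\na b)\|_1.$$
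By \eqref{prod}, the norm of $v\cdot\na b$ in $L^1_TB^{1/2,-1/2}$ is
$O(c\|z\|_{X^k_T})$.

Adding the two ranges and taking $c$ small proves the estimate, and hence
uniqueness. If $e$ is deleted, omit it throughout and take $\gamma=1/2$.

For existence, apply the projector $1_{\{1/n\le|D|\le n\}}$ to the data, to $F$
and to $v\cdot\na b$. This gives a linear differential equation in $L^2$. The
estimates above are unchanged, because the projector is orthogonal and commutes
with $\dot\Delta_j$. A weak limit as $n\to\infty$ solves \eqref{L}, and its
blocks are continuous in time by the equations.
\end{proof}

\subsection{Proof of global existence}
Set $I(a)=a/\rho$ and
$$m=\rho u,\qquad e=\rho\bigl(\theta+\tfrac12|u|^2\bigr),\qquad
\Gamma=\bigl(2e-\tfrac12\rho|u|^2\bigr)\Id-\tau,$$
\begin{equation}\label{w}
w=e-\theta=I(a)e+\tfrac12|u|^2=a\theta+\tfrac12\rho|u|^2.
\end{equation}
The balance laws for mass, momentum and total energy read
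\begin{equation}\label{cons}
\left\{\begin{aligned}
&\pa_tb+\dv m=-\pa_tV,\\
&\pa_tm+\dv(m\otimes u)-\cA u+\na(b+\rho\theta)=a\na V,\\
&\pa_te+\dv m-\kappa\Delta\theta=-\dv(\Gamma u)+m\cdot\na V.
\end{aligned}\right.
\end{equation}
Consequently, in the unknown $z=(b,u,e)$, System \eqref{NS} is \eqref{L} with
$v=u$ and $F=F(z)$ given by
\begin{align*}
f&=-a\dv u-u\cdot\na V-\pa_tV,\\
g&=\na w-u\cdot\na u-I(a)\cA u+\rho^{-1}(a-e+w)\na a,\\
h&=-\dv(au+\Gamma u)-\kappa\Delta w+\rho u\cdot\na V.
\end{align*}
For small solutions in $X^0$, every product met in passing between these
formulations is covered by \eqref{prod}. The Leibniz rule thus holds by
mollification, and the formulations are equivalent.

Let $Y=\tL^\infty B^{-1/2}\cap L^1B^{3/2}$, and note that
$Y\subset\tL^2B^{1/2}$.

\begin{lem}\label{l:non}
Let $\eta_0$ be small and $M_\eps\le\eta_0$. Let $z,z'$ have norm at most
$\eta_0$ in $X^0$, and put $\delta z=z-z'$. Then
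\begin{gather}
\|F(z)\|_{L^1D^0}\ls\eta_0\|z\|_{X^0}+\|\pa_tV\|_{L^1B^{\f12,\f32}}
+\|\na V\|^2_{L^2B^{\f12}},\label{n1}\\
\|F(z)-F(z')\|_{L^1D^{-1}}+\|\delta u\cdot\na b'\|_{L^1B^{\f12}}
\ls\eta_0\|\delta z\|_{X^{-1}},\label{n2}\\
\|(w,au)\|_Y\ls\eta_0\|z\|_{X^0}.\label{n3}
\end{gather}
The same holds on every interval $[0,T]$.
\end{lem}

\begin{proof}
Put $U_n=B^{\f32,\f32-n}$ and $W_n=B^{\f12,\f12-n}$ for $n\ge0$. Then
$\na U_n\subset W_n\subset U_{n+1}$. Splitting each factor into low and high
frequencies, we get from \eqref{prod}
\begin{equation}\label{rules}
U_n\cdot U_l\subset U_{n+l}\quad(n+l\le2),\qquad
U_n\cdot W_l\subset W_{n+l}\quad(n+l\le1).
\end{equation}
Since $a$ is small in the algebra $U_0=B^{3/2}$, the geometric series shows
that multiplication by $\rho^{\pm1}$ is bounded on every space on which $U_0$
acts. The definition of $X^0$ and the hypothesis on $V$ give
\begin{equation}\label{list}
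\begin{gathered}
a,\,I(a)\in(L^2\cap L^\infty)U_0,\qquad u\in L^2U_0\cap L^\infty U_1,\qquad
\na^2u\in L^1W_0,\\
e\in(L^1+L^2)U_0\cap L^2U_1,\qquad V\in L^2U_0.
\end{gathered}
\end{equation}
The definition of $X^{-1}$ shows that \emph{the differences of these
quantities satisfy \eqref{list} with all indices raised by one}, with norms
$O(\|\delta z\|_{X^{-1}})$. For $I(a)$ and $\rho^{-1}$, use
$\delta I=-\delta(\rho^{-1})=\delta b/(\rho\rho')$.

From \eqref{rules}, \eqref{list} and H\"older's inequality in time, we obtain
in turn
$$w,\,au\in L^1U_0,\qquad\Gamma\in L^2U_1,\qquad\Gamma u\in L^1U_1,\qquad
g,\,\rho u\cdot\na V\in L^1W_0,\qquad h\in L^1W_1.$$
These products use the first rule with $n+l\le1$ and the second with $n+l=0$.
So the rules still apply when one factor is replaced by its difference, and
they give $\delta g\in L^1W_1$ and $\delta h\in L^1W_2$. These are the spaces
required for $g,h$ in \eqref{n1} and \eqref{n2}.

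For $f$, we have $a\in L^\infty B^{1/2,3/2}$, $\na V\in L^2B^{1/2,3/2}$ and
$\dv u\in L^1U_0$. Also $\delta a\in L^\infty B^{1/2}$ and
$\dv\delta u\in L^1U_1$. It suffices to use
$$U_0\cdot B^{\f12,\f32}\subset B^{\f12,\f32},\qquad
U_1\cdot B^{\f12,\f32}+U_0\cdot B^{\f12}\subset B^{\f12}.$$
For $\delta u\cdot\na b'$, use $\delta u\in(L^1+L^2)U_0$ and
$\na b'\in(L^\infty\cap L^2)B^{1/2}$.

Apart from $\pa_tV$, all terms of $F$ are at least quadratic in $(z,V)$. Each
of them contains a factor from $z$, except $\rho^{-1}V\na V$. This proves
\eqref{n1} and \eqref{n2}.

Finally, $w$ and $au$ are bounded in $\tL^\infty B^{-1/2}$ by \eqref{prod},
because $a,I(a)\in\tL^\infty B^{1/2,3/2}$, $u\in\tL^\infty B^{1/2}$ and
$e\in\tL^\infty B^{1/2,-1/2}$. This gives \eqref{n3}.
\end{proof}

The last expression in \eqref{w} gives \eqref{n3} with $(b,u,\theta)$ in place
of $z$. Moreover, $Y$ embeds in the space for the third component of $X^0$.
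Hence, for small $\eta_0$, the norms of $(b,u,\theta)$ and $(b,u,e)$ in $X^0_T$
agree up to a factor $2$. The same is true of the data in $D^0$.

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix a small $\eta_0$, and then $\eta\ll\eta_0$. By Fatou's lemma, the closed
ball of radius $\eta_0$ in $X^0$ is complete for the distance of $X^{-1}$. For
$z$ in this ball, let $\Psi(z)$ be the solution of \eqref{L} with $v=u$, source
$F(z)$ and data $(b_0,u_0,e_0)$. By Proposition~\ref{p:lin} with $k=0$ and
\eqref{n1}, $\Psi$ maps the ball into itself.

The difference $\Psi(z)-\Psi(z')$ solves \eqref{L} with $v=u$, zero data and
source
$$F(z)-F(z')-(\delta u\cdot\na b'',0,0),$$
where $b''$ is the first component of $\Psi(z')$. The bound on the last term in
\eqref{n2} holds for any element of the ball in place of $b'$. So
Proposition~\ref{p:lin} with $k=-1$ shows that $\Psi$ is a contraction. Its
fixed point solves \eqref{NS}, and \eqref{n1} gives \eqref{e1}.

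Take any other solution in $X^0$ with the same data. Its norm in $X^0_T$ is
continuous in $T$ and at most $\eta$ at $T=0$. As long as this norm is at most
$\eta_0/2$, the solution gives a fixed point of $\Psi$ on $[0,T]$. It then
coincides with ours, whose norm is $O(\eta)$. So the threshold is never
reached, and uniqueness follows.
\end{proof}

\subsection{Convergence to the Boussinesq system}

\subsubsection{The acoustic modes}

\begin{lem}\label{l:wave}
Let $\pa_ty+ic\Lambda y=G$ with $c>0$, and put
$N_j=2^{j/2}(\|y_j(0)\|_{L^2}+\|G_j\|_{L^1L^2})$. Then
$$2^{j(\f2p-\f12)}\|y_j\|_{L^{\f{2p}{p-2}}L^p}\ls N_j\qquad(2\le p<\infty).$$
If $(p,s)$ is admissible and $j\le0$, then
$$2^{js}\|y_j\|_{L^2L^p}\ls N_j':=N_j+2^{5j/2}\|y_j\|_{L^1L^2}.$$
\end{lem}

\begin{proof}
The first bound follows from \eqref{str} and Duhamel's formula. For $p<\infty$,
use it with the exponent $P=2p-2$. H\"older's inequality gives
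$$\|y_j\|_{L^2L^p}\le\|y_j\|_{L^1L^2}^{\f1p}\|y_j\|_{L^{\f{2P}{P-2}}L^P}^{1-\f1p}
\ls2^{j(\f12-\f4p)}N'_j,$$
which suffices since $s\ge4/p-1/2$ and $j\le0$. For $p=\infty$, take this bound
with the exponent $(s+1/2)^{-1}$ and apply Bernstein's inequality.
\end{proof}

Put $\tilde q=\f12(e+b)=q+\f12w$. The function $y=d+i\sqrt2\,\tilde q$ solves
$$\pa_ty+i\sqrt2\Lambda y=\Delta d+\Lambda^{-1}\dv g
+\tfrac i{\sqrt2}(f-u\cdot\na b+\kappa\Delta e+h).$$
By Theorem~\ref{t1} and \eqref{n1}, $\sum_{j\le0}N_j'\ls M$. Therefore
\begin{equation}\label{ac}
\|(\tilde q,\cQ u)\|^\ell_{\tL^2B^s_p}\ls M.
\end{equation}
The low frequencies of $w$ and the high frequencies of $q$ are $O(M)$ in
$\tL^2B^{1/2}$, and $\cQ u$ is $O(M)$ in $\tL^2B^{3/2}$. Since
$3/p-1\le s\le3/p$, Bernstein's inequality completes the proof of \eqref{e3}.

\subsubsection{The limit system}
By lower semicontinuity, the norms of $\bT_0,\bv_0,\na\bV,\pa_t\bV$ listed in
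Theorem~\ref{t2} are $O(M)$. Each product in \eqref{B} is bounded from
$L^2B^{3/2}\times L^2B^{1/2}$ to $L^1B^{1/2}$. By \eqref{heat}, the Duhamel map
of \eqref{B} is thus a contraction on a small ball of
$\tL^\infty B^{1/2}\cap L^1B^{5/2}$, and \eqref{e2} follows. Any solution in
this space is small in $L^2B^{3/2}$ on short time intervals, so the same
estimate gives uniqueness.

\subsubsection{The slow modes}
Let $A$ be the bracket on the right of \eqref{e4}, which we may assume finite.
Note that $A\ge M$, as $\eps=\nu=1$. Since $s\le3/p$, the blocks $j>0$ on the
left of \eqref{e4} contribute $O(M)$, by \eqref{e1}, \eqref{e2} and Bernstein's
inequality. Since $s\ge3/p-1$, we also have
\begin{equation}\label{low}
\|F\|^\ell_{B_p^{s-1}}\ls\|F\|_{B^{-\f12}},\qquad
\|F\|^\ell_{B_p^{s}}\ls\|F\|_{B^{\f12}},\qquad
\|F\|^\ell_{B_p^{s+1}}\ls\|F\|_{B^{\f32}}.
\end{equation}
By \eqref{n3} and \eqref{low}, we may replace $(\delta\Theta,\delta v)$, both
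at time $0$ and later, by
$$\Xi=\tfrac12(e-b)-\bT=\delta\Theta+\tfrac12w,\qquad
\omega=\cP m-\bv=\delta v+\cP(au).$$
So it is enough to prove, uniformly in $T$, that
$$N(T):=\|(\Xi,\omega)\|^\ell_{\tL^\infty_TB_p^{s-1}}
+\|(\Xi,\omega)\|^\ell_{\tL^2_TB_p^s}+\|\omega\|^\ell_{L^1_TB_p^{s+1}}\ls A.$$

Subtract \eqref{B} from \eqref{cons}, using $\cP(a\na V)=\cP(b\na V)$. This
gives
\begin{align*}
\pa_t\Xi-\tfrac\kappa2\Delta\Xi
&=\tfrac12\bigl(\kappa\Delta\tilde q-\kappa\Delta w+\pa_t\delta V-J_1+J_2\bigr),\\
\pa_t\omega-\mu\Delta\omega&=\cP\bigl(-\mu\Delta(au)-J_3+J_4\bigr),
\end{align*}
where
\begin{align*}
J_1&=\dv\bigl((\Gamma-2\bT\Id)u+2\bT(u-\bv)\bigr),&
J_2&=(m-\bv)\cdot\na V+\bv\cdot\na\delta V,\\
J_3&=\dv\bigl((m-\bv)\otimes u+\bv\otimes(u-\bv)\bigr),&
J_4&=(b+\bT)\na V-\bT\na\delta V.
\end{align*}
The terms $\Delta w$ and $\Delta(au)$ are $O(M)$ in $L^1B^{-1/2}$ by
\eqref{n3}. The low frequencies of $\Delta\tilde q$ are $O(M)$ in
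$\tL^2B_p^{s-2}$ by \eqref{ac}.

To bound the $J_i$, let $S=B^s_p+B^{1/2}$. As $s>-1/2$, \eqref{prod} and
\eqref{low} yield
\begin{equation}\label{bil}
\|\na(FG)\|^\ell_{B_p^{s-1}}+\|F\na G\|^\ell_{B_p^{s-1}}+\|G\na F\|^\ell_{B_p^{s-1}}
\ls\|F\|_S\|G\|_{B^{\f32}}.
\end{equation}
In every product, the factor $G$ is one of $u,V,\bv,\bT$. The function
$H(t)=\|(u,V,\bv,\bT)(t)\|_{B^{3/2}}$ is $O(M)$ in $L^2(\R_+)$. The factor $F$
is $\delta V$ or one of
\begin{gather*}
u-\bv=\omega+\cQ u-\cP(au),\qquad m-\bv=\omega+\cQ u+\cQ(au),\\
b+\bT=\tilde q-\Xi,\qquad
\Gamma-2\bT\Id=\bigl(2\tilde q+2\Xi-\tfrac12\rho|u|^2\bigr)\Id-\tau.
\end{gather*}
Now $au$, $\rho|u|^2$, $\tau$ and the high frequencies of
$\Xi,\omega,\tilde q,\cQ u$ are all $O(M)$ in $L^2B^{1/2}$. The low frequencies
of $\tilde q$ and $\cQ u$ are $O(M)$ in $L^2B^s_p$. Hence these four factors
have norm $O(\phi(t)+\psi(t))$ in $S$, where
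$$\phi(t)=\|(\Xi,\omega)(t)\|^\ell_{B^s_p},\qquad\|\psi\|_{L^2(\R_+)}\ls M.$$
Applying \eqref{heat} to the blocks $j\le0$, we obtain
$$N(T)\le CA+C\int_0^TH\phi\,dt,\qquad\|\phi\|_{L^2(0,T)}\le N(T).$$

The function $\phi$ is bounded, by \eqref{low} and the uniform bounds. So
$N(T)$ is finite for finite $T$. Divide $\R_+$ into intervals $[T_i,T_{i+1}]$
on which $C\|H\|_{L^2}\le1/2$. Their number is bounded in terms of $C$. For
$T\le T_{i+1}$, we get $N(T)\ls A+N(T_i)$. By induction $N(T)\ls A$ for all
$T$, with no further smallness condition on $\eta$. Theorem~\ref{t2} is
proved.\qed

\section{The nonconducting case}\label{s:0}

\subsection{Proof of global existence}
In the unknown $z=(\cR,u,\Theta)$, with $a=\Theta+\cR+V$, System \eqref{NS0}
reads
\begin{align*}
\pa_t\cR+u\cdot\na\cR+\dv u&=f:=\Phi-(\cR+V)\dv u-u\cdot\na V-\pa_tV,\\
\pa_tu-\cA u+\na\cR&=g:=-u\cdot\na u-I(a)\bigl(\cA u-\na(\cR+V)\bigr),\\
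\pa_t\Theta+u\cdot\na\Theta&=h:=-\Theta\dv u-\Phi.
\end{align*}
The first two lines are \eqref{L} with $e$ deleted. Let $Z^k$ be the space of
triples with $(\cR,u)\in X^k$ and $\Theta$ continuous and in
$\tL^\infty B^{1/2,3/2+k}$. Each block $V_j$ is integrable in time, so
$V_j(t)=-\int_t^\infty\pa_tV_j$. Hence $\|V\|_{\tL^\infty B^{1/2,7/2}}\le C_0$.

For $z$ in the ball of radius $\eta_0$ of $Z^2$, define $\Psi(z)$ as before:
evaluate the convecting field and $f,g,h$ at $z$, and solve the linear
equations. By \eqref{prod} and \eqref{tame}, for $\sigma\ge3/2$,
$$\|FG\|_{B^{\f12,\sigma}}\ls\|F\|_{B^{\f12,\f32}}\|G\|_{B^{\f32,\sigma}}
+\|F\|_{B^\sigma}\|G\|_{B^{\f32}}.$$
In particular $B^{1/2,\sigma}$ is an algebra, so $I(a)$ obeys the same bounds
as $a$. We apply this inequality as follows.
\begin{itemize}
\item For $\Phi$, $u\cdot\na V$ and $u\cdot\na u$, take $F\in\{u,\na u\}$ and
$G\in\{\na u,\na V\}$. Then $F\in L^\infty B^{1/2,3/2}\cap L^1B^{7/2}$ and
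$G\in L^1B^{3/2,7/2}\cap L^\infty B^{3/2}$.
\item For the terms with $\dv u$, use $\cR,V,\Theta\in L^\infty B^{1/2,7/2}$
and $\dv u\in L^1B^{3/2,7/2}$.
\item For the rest of $g$, use $I(a)\in L^\infty B^{1/2,5/2}$,
$\cA u\in L^1B^{1/2,5/2}$ and $\na(\cR+V)\in L^1B^{3/2,5/2}$.
\end{itemize}
We find
\begin{equation}\label{n0}
\|(f,h)\|_{L^1B^{\f12,\f72}}+\|g\|_{L^1B^{\f12,\f52}}\ls C_0+\eta_0\|z\|_{Z^2}.
\end{equation}
By Proposition~\ref{p:lin} with $k=2$ and \eqref{tr}, $\Psi$ preserves the ball
if $\eta\ll\eta_0\ll1$.

We measure differences by
$\varrho=\sup_Te^{-T}\|\delta z\|_{Z^0_T}$, a distance for which the ball is
complete. Then
$$\|(\delta u,\na\delta u)\|_{L^1_TB^{\f32}}\ls
\|\delta z\|_{Z^0_T}+\int_0^T\|\delta z\|_{Z^0_t}\,dt\ls e^T\varrho.$$
The sources in the equations for $\Psi(z)-\Psi(z')$, including those due to
convection, are products of three types:
\begin{itemize}
\item $\delta u$ or $\na\delta u$, times a factor of size $O(\eta_0)$ in
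$L^\infty B^{1/2,3/2}$;
\item $\delta\cR$, $\delta\Theta$ or $\delta I\in L^\infty B^{1/2,3/2}$, times
a factor of size $O(\eta_0)$ in $L^1B^{3/2}$;
\item in the velocity equation only, $\cA\delta u-\na\delta\cR\in L^1B^{3/2,1/2}$
times $I(a)\in L^\infty B^{1/2,3/2}$.
\end{itemize}
By \eqref{prod}, the first two types are $O(\eta_0e^T\varrho)$ in
$L^1_TB^{1/2,3/2}$, and the third is $O(\eta_0e^T\varrho)$ in $L^1_TB^{1/2}$.
Proposition~\ref{p:lin} with $k=0$ and \eqref{tr} show that $\Psi$ is a
contraction. Estimate \eqref{e5} follows from \eqref{n0}, and uniqueness
follows as in Theorem~\ref{t1}.

\subsection{Proof of convergence}

\subsubsection{The acoustic modes}
The function $y=d+i\cR$ solves
$$\pa_ty+i\Lambda y=\Delta d+\Lambda^{-1}\dv g+i(f-u\cdot\na\cR).$$
The right-hand side is $O(C_0)$ in $L^1B^{1/2}$, and $y$ is $O(C_0)$ in
$L^1B^{5/2}\cap\tL^2B^{3/2}$. Lemma~\ref{l:wave} gives \eqref{e6}. The blocks
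$j>0$ in its second inequality are covered by Bernstein's inequality.

\subsubsection{The limit system}
By lower semicontinuity, $\|(\bT_0,\bv_0)\|_{B^{1/2}}$ and
$\|\na\bV\|_{L^1B^{3/2}}$ are $O(\eta)$. Given a solenoidal field $v$, solve
$$\pa_t\bT+v\cdot\na\bT=0,\qquad
\pa_t\bv-\mu\Delta\bv=\cP\bigl(\bT\na\bV-\dv(v\otimes v)\bigr).$$
By \eqref{heat}, \eqref{prod} and \eqref{tr}, the map $v\mapsto\bv$ preserves
the ball of radius $K\|(\bT_0,\bv_0)\|_{B^{1/2}}$ in
$\tL^\infty B^{1/2}\cap L^1B^{5/2}$. For two fields $v,v'$, the same
inequalities one derivative lower give
$$\|\bT-\bT'\|_{L^\infty_TB^{-\f12}}+\|\bv-\bv'\|_{L^1_TB^{\f32}}
\ls\eta\|v-v'\|_{L^1_TB^{\f32}}.$$
These norms are finite for finite $T$. So the iterates converge on every
$[0,T]$ to a solution satisfying \eqref{e7}. Uniqueness follows by the same
continuity argument as before.

\subsubsection{The slow modes}\label{s:last}
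We restore $\eps$, keeping $\nu=1$. This is no restriction: replace $\eps$ by
$\eps\nu$ and each function $f$ by $\nu^{-1}f(t/\nu,x)$. Since $s>1/2$, we have
$p<6$ and $0\le\alpha<1/4$. Using $\cP(a\na(\cR+V))=\cP(\Theta\na(\cR+V))$, we
get
\begin{align*}
\pa_t\delta\Theta+\cP u\cdot\na\delta\Theta&=-\dv(\bT\,\delta v)+E_1,\\
\pa_t\delta v-\mu\Delta\delta v&=\cP\bigl(\delta\Theta\na\bV+\Theta\na\delta V
-\dv(\delta v\otimes\cP u+\bv\otimes\delta v)+E_2\bigr),
\end{align*}
where
\begin{align*}
E_1&=-\dv(\Theta\cQ u)-\eps\Phi,\\
E_2&=\Theta\na\cR-\cQ u\cdot\na u-\cP u\cdot\na\cQ u
-I(\eps a)\bigl(\cA u+a\na(\cR+V)\bigr).
\end{align*}

Both $E_1$ and $E_2$ are $O(\eps^\alpha)$ in $L^2B_p^{s-2}$. For the first term
of $E_1$ and the first three terms of $E_2$, this follows from \eqref{e6},
\eqref{prod} and the bound on $(\Theta,u)$ in $L^\infty B^{1/2}$. For the other
two, the inequality
$\eps\|F\|_{B^{3/2-\alpha}}\le\eps^\alpha\|F\|_{B^{1/2,3/2}}$ gives
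$$\|I(\eps a)\|_{L^\infty B^{\f32-\alpha}}+\|\eps\na u\|_{L^2B^{\f32-\alpha}}\ls\eps^\alpha.$$
The remaining factors, $\cA u+a\na(\cR+V)$ and $\na u$, are bounded in
$L^2B^{-1/2}$ and $L^\infty B^{-1/2}$ respectively. We conclude with
$B^{3/2-\alpha}\cdot B^{-1/2}\subset B^{-1/2-\alpha}\subset B_p^{s-2}$.

Let $A$ be the bracket in \eqref{e8}, assumed finite. The fields $u$ and $\bv$
belong to $L^1_TB^{3/2-\alpha}\subset L^1_TB_p^s$. Hence
$\delta v\in L^1_TB^s_p$ and
$$\pa_t\delta\Theta=-\dv(\Theta u-\bT\bv)-\eps\Phi\in L^1_TB_p^{s-2},$$
so the norms below are finite. By \eqref{prod},
$$\|\dv(\delta v\otimes\cP u+\bv\otimes\delta v)\|_{B_p^{s-2}}\ls\eta\|\delta v\|_{B^s_p}.$$
The constant here is independent of $(p,s)$, because $s+1/2>1$. So this term is
absorbed in \eqref{heat} for an $\eta$ depending only on $\mu$. Since
$s-2>-3/2>-1-3/p$, we may also use \eqref{tr}. For $t\le T$, we obtain
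\begin{gather*}
\|\delta v\|_{\tL^\infty_tB_p^{s-2}}+\|\delta v\|_{L^1_tB^s_p}
\ls A+\int_0^t\|\na\bV\|_{B^{\f32}}\|\delta\Theta\|_{B_p^{s-2}}\,dt',\\
\|\delta\Theta\|_{\tL^\infty_tB_p^{s-2}}\ls A+\|\delta v\|_{L^1_tB^s_p}.
\end{gather*}
As $\na\bV\in L^1B^{3/2}$, Gronwall's lemma gives \eqref{e8}. Theorem~\ref{t3}
is proved.\qed

\section{Appendix}

\subsection{Standard inequalities}
We use Bernstein's inequality in the forms
$B^\sigma\subset B_p^{\sigma-3/2+3/p}$ for $p\ge2$ and
$B^{3/2}\subset L^\infty$. Smooth homogeneous multipliers of degree zero are
bounded on the blocks in $L^p$, uniformly in $j$ and $1\le p\le\infty$.

\emph{Heat equation} \cite[Lemma 2.4]{BCD}. If $\pa_tf-\mu\Delta f=F$ and
$1\le r_1\le r\le\infty$, then, uniformly in $p$,
\begin{equation}\label{heat}
4^{j/r}\|f_j\|_{L^r_TL^p}\ls\|f_j(0)\|_{L^p}+4^{j(1/r_1-1)}\|F_j\|_{L^{r_1}_TL^p}.
\end{equation}

\emph{Products} \cite[Chap.~2]{BCD}. If $2\le p\le\infty$, $\sigma\le3/p$,
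$\sigma'\le3/2$ and $\sigma+\sigma'>0$, then
\begin{equation}\label{prod}
\|fg\|_{B_p^{\sigma+\sigma'-\f32}}\ls\|f\|_{B^\sigma_p}\|g\|_{B^{\sigma'}}.
\end{equation}
The constant depends only on a lower bound for $\sigma+\sigma'$. Indeed, in
Bony's decomposition the two paraproducts are bounded by putting the low
frequency factor in $L^\infty$. For the remainder, one sums over $k\ge j-3$ the
bound
$$\|\dot\Delta_j(f_kg_{k'})\|_{L^p}\ls2^{3j/2}\|f_k\|_{L^p}\|g_{k'}\|_{L^2},
\qquad|k-k'|\le1.$$
The same proof applies in the spaces $\tL^r$. For $\sigma>0$, we also have
\begin{equation}\label{tame}
\|fg\|_{B^\sigma}\ls\|f\|_{L^\infty}\|g\|_{B^\sigma}+\|g\|_{L^\infty}\|f\|_{B^\sigma}.
\end{equation}

\emph{Commutators} \cite[Lemma 2.100, in homogeneous form]{BCD}. Let
$2\le p<\infty$ and $-3/p<\sigma\le1+3/p$. If $\dv v=0$, the lower bound may be
replaced by $-1-3/p$. Then
\begin{equation}\label{com1}
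\sum_j2^{j\sigma}\|[v\cdot\na,\dot\Delta_j]f\|_{L^p}\ls\|\na v\|_{B^{\f32}}\|f\|_{B^\sigma_p}.
\end{equation}
For every $\sigma>0$,
\begin{equation}\label{com2}
\sum_j2^{j\sigma}\|[v\cdot\na,\dot\Delta_j]f\|_{L^2}
\ls\|\na v\|_{L^\infty}\|f\|_{B^\sigma}+\|\na f\|_{L^\infty}\|v\|_{B^\sigma}.
\end{equation}
Suppose that $\pa_tf+v\cdot\na f=F$, with $\|v\|_{L^1B^{5/2}}\ls1$. The $L^p$
estimate on each block and Gronwall's lemma then give
\begin{equation}\label{tr}
\|f\|_{\tL^\infty_TE}\ls\|f(0)\|_E+\|F\|_{L^1_TE}.
\end{equation}
Here $E=B^\sigma_p$ is as in \eqref{com1}, or $E=B^{1/2,7/2}$ if also
$\|v\|_{L^1B^{7/2}}\ls1$. For $p=2$, solutions are constructed by the
truncation used in Proposition~\ref{p:lin}.

\emph{Strichartz estimate} \cite{KT}. For $2\le p<\infty$,
\begin{equation}\label{str}
\|e^{\pm it\Lambda}f_j\|_{L^{\f{2p}{p-2}}L^p}\ls2^{j(1-\f2p)}\|f_j\|_{L^2}.
\end{equation}

\subsection{The corrections in Remark~\ref{r:corr} are necessary}\label{s:cex}
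We take $\nu=1$.

(1) Let $\eps=1$, $z_0=0$ and $V=\sigma T^{-1/2}\chi(t/T)\psi(x)$. Here
$\chi\in C_c^\infty(0,1)$ and $\psi\in C_c^\infty(\R^3)$ are nonzero, and
$\sigma>0$ is small and fixed. Theorem~\ref{t1} applies for all $T\ge1$, and
$\|\pa_tV\|_{L^1B^{1/2,3/2}}\to0$ as $T\to\infty$. Without its last term,
\eqref{e1} would give $\|z\|_{X^0}\to0$. By the proof of Lemma~\ref{l:non},
$g-V\na V$ would then tend to $0$ in $L^1B^{1/2}$. Integrating
$\pa_tu-\cA u+\na(b+e)=g$ over $[0,T]$ would give $\int_0^TV\na V\,dt\to0$ in
the sense of distributions. But this integral equals
$\sigma^2\|\chi\|_{L^2}^2\psi\na\psi$ for every $T$.

(2) Let $V=0$, and take data $\sigma(b_0,u_0,\theta_0)$ independent of $\eps$,
with $b_0=\theta_0$, $\cP u_0=0$ and spectrum in a fixed annulus. The limit
solution is zero. Fix $\eps$ and let $\sigma\to0$. By Proposition~\ref{p:lin}
with $v=0$ and $k=-1$, the solution divided by $\sigma$ tends to the solution of
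the linearized system. If \eqref{e4} held with $M^2$, this linear solution would
have $\theta-b\equiv0$. It satisfies $\pa_t(\theta-b)=\kappa\Delta\theta$, so
$\theta\equiv0$. This is false when $\theta_0\ne0$.

(3) Take the same data. If \eqref{e3} held at $(p,s)=(\infty,-1/2)$, the linear
solution would satisfy, for small $\eps$,
$$\|(q,\cQ u)(\eps\,\cdot)\|_{L^2L^\infty}\ls\|(q_0,u_0)\|_{L^2}.$$
In the time variable $t/\eps$, the diffusion terms carry a factor $\eps$.
Letting $\eps\to0$, we would get
$\|e^{-it\Lambda}y_0\|_{L^2(\R_+;L^\infty)}\ls\|y_0\|_{L^2}$ for all $y_0$ with
spectrum in the annulus. By time translation, the same would hold on $\R$. This
frequency-localized endpoint estimate is false in $\R^3$; see \cite{MS} and
\cite[Section 3]{T}.

\end{document}
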